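\documentclass{amsart}

\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\SSS}{\mathbf{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Trickle-down boundaries]{Trickle-down boundaries by conditioning on clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Evans, Gr\"ubel and Wakolbinger described the Doob-Martin boundary of a trickle-down chain on a directed acyclic graph as a space of probability measures on paths. We give a short proof based on one observation: in a bridge of the chain, the routing at a vertex is independent of the number of particles that reach it. The Martin kernels of the routing chains can therefore be read off from a boundary point as conditional probabilities. The theorem as originally stated can fail when a vertex has several predecessors, and we give a counterexample. We find the exact condition under which it is true and prove it in all those cases, which include all trees, and P\'olya urn or independent routing on graphs that need not be trees.
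\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Particles enter a directed acyclic graph one after another at its root. A vertex keeps the first particle that reaches it and passes each later one to a successor, which it selects with the help of its own Markov chain. These {\em routing chains} are independent. The running record of how many particles have crossed each edge is a {\em trickle-down chain} in the sense of Evans, Gr\"ubel and Wakolbinger \cite{EGW12}. How is its Doob-Martin boundary assembled from the boundaries of the routing chains?

The binary search tree process shows what to expect. The graph is the complete binary tree and the routing chains are P\'olya urns. A boundary point of an urn is a pair of limiting proportions \cite{BK64}. If such a pair is given at each vertex, then the pairs serve as transition probabilities for a random path from the root, and those at vertices that the path cannot visit are irrelevant. The boundary of the tree process consists of the laws of these paths. The main result of \cite{EGW12}, Theorem~4.14 there, asserts the analogous description for general graphs and for routing chains whose boundaries are given by limiting proportions. (Statement numbers refer to the arXiv version.)

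The Martin kernel of a trickle-down chain is a product with one factor for each vertex, and the difficulty lies in passing from convergence of the product to convergence of the relevant factors. In \cite{EGW12} this is done by working outwards from the root and building test states that isolate one new factor at a time. Special assumptions ensure that such states exist.

Here we sum the other factors out. Let $X_n^u$ be the state of the routing chain at the vertex $u$ at time $n$, and let the {\em clock} $A_n^u$ be the number of steps it has taken. For the chain conditioned on a boundary point $\eta$, the number
\[
\bP_\eta\{X_n^u=\xi \mid A_n^u=|\xi|\}
\]
is, up to a known constant, the limit of the Martin kernel of the routing chain at $\xi$. This is Lemma~\ref{L:clock}. It treats all vertices at once, with no test states, and shows that the relevant vertices are those whose clocks are unbounded under $\bP_\eta$. Two of the seven parts of the hypothesis in \cite{EGW12} are not used and a third is weakened. We also prove the homeomorphism statement, whose proof is omitted there.

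One correction is unavoidable. The hypothesis of \cite{EGW12} allows an edge with limiting proportion zero to carry a single particle. If two such edges enter the same vertex, then that vertex may route a particle although the random path never visits it, and the theorem can fail. Theorem~\ref{T:main} shows that all the conclusions of \cite[Theorem~4.14]{EGW12} hold {\em if and only if} a condition (N) excluding this is satisfied. Thus we prove the full statement in every case in which it is true. The search trees, Chinese restaurant trees and urn schemes to which it is applied in \cite{EGW12} all satisfy~(N).

Sections~\ref{S:chains} and~\ref{S:bridges} fix notation. Section~\ref{S:main} contains the theorem and its proof, which relies on no result from \cite{EGW12}. Section~\ref{S:examples} gives an easily checked sufficient condition for (N), and the counterexample.

The framework, the form of the answer and the product formula for the kernel are due to \cite{EGW12}. The interpretation of Doob-Martin convergence as convergence of bridges goes back to F\"ollmer \cite{Fol75} and is used for other tree-valued chains in \cite{EGW17, EW17}. Gr\"ubel and Michailow \cite{GM15} prove almost sure convergence of random recursive trees directly, but take the identification of the boundary from \cite{EGW12}. Related factorizations of harmonic functions appear in \cite{NS22} for products of graded graphs, and sums of kernels are used in \cite{Zha26} to recover the data at the root from a boundary point for unordered trees. We know of no other proof of the general theorem.

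\section{Routing chains and their clocks}
\label{S:chains}

Let $\II$ be a countable directed acyclic graph with a root $\hat 0$, such that the number of directed paths from $\hat 0$ to any vertex is positive and finite. Denote by $\alpha(u)$ and $\beta(u)\ne\emptyset$ the sets of immediate predecessors and successors of $u$, and write $w<u$ if $w$ is a strict ancestor of $u$. Every vertex has finitely many ancestors, so $\alpha(u)$ is finite and we may argue by induction along $<$. The set $\beta(u)$ may be infinite.

For each $u$ let $Y^u$ be a Markov chain on a set $\SSS^u\subseteq\bN_0^{\beta(u)}$ that starts at $0$, increases one coordinate by $1$ at each step, and can reach every state of $\SSS^u$. It can visit $\xi$ only at time $|\xi|:=\sum_v\xi^v$. A {\em possible path} of $Y^u$ is a sequence that starts at $0$ and whose transitions all have positive probability. The chains $Y^u$ are independent under $\bP$. As in \cite[Hypothesis~4.6(i)]{EGW12}, we assume throughout that
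\begin{equation}
\label{E:finite}
\{\xi\in\SSS^u:|\xi|=m\}\text{ is finite for all $u\in\II$ and $m\in\bN_0$.}
\end{equation}

At each time $n\in\bN_0$ a particle enters at $\hat 0$ and moves until it finds a vacant vertex. The $m$-th particle to leave $u$ goes to the successor whose coordinate increases in the $m$-th step of $Y^u$. Let $(X_n^u)^v$ count the particles that have crossed the edge $u\to v$ by time $n$, and put $A_n^u:=|X_n^u|$. Then
\begin{equation}
\label{E:recursion}
X_n^u=Y^u_{A_n^u},\qquad A_n^{\hat 0}=n,\qquad
A_n^v=\Bigl(\sum_{u\in\alpha(v)}(X_n^u)^v-1\Bigr)_+\quad(v\ne\hat 0).
\end{equation}
The clock $A^u$ starts at $0$ and has increments $0$ or $1$, since no particle visits a vertex twice. By \eqref{E:recursion}, it is a function of the chains $Y^w$ with $w<u$.

The trickle-down chain is $X_n:=(X_n^u)_{u\in\II}$. It is Markov, because a history ending in $x$ involves only the first $|x^u|$ steps of each $Y^u$, while the future is determined by $x$ and the remaining steps. Let $\SSS_n$ be the set of values that $X_n$ takes with positive probability, which is finite by \eqref{E:finite}, and let $\SSS:=\bigsqcup_n\SSS_n$. For $x\in\SSS_n$ put $|x|:=|x^{\hat 0}|=n$. Only finitely many routing steps are used by any given time. Hence each state has finitely many non-zero components, and any choice of possible paths of the $Y^u$ produces a sequence in $\SSS$.

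\section{Background on boundaries and bridges}
\label{S:bridges}

Write $G(x,y)$ for the probability that $X$ started from $x$ hits $y$, and put $g(y):=\bP\{X\text{ hits }y\}$. The {\em Martin kernel} is $K(x,y):=G(x,y)/g(y)$, and it is at most $1/g(x)$. Identify $y$ with $K(\cdot,y)$. The closure $\bar\SSS$ of $\SSS$ under pointwise convergence is the {\em Doob-Martin compactification} \cite{Doo59}, a compact metrizable space, and $\partial\SSS:=\bar\SSS\setminus\SSS$ is the {\em boundary}. The function corresponding to $\eta\in\partial\SSS$ is written $K(\cdot,\eta)$.

The {\em bridge} to $y\in\SSS$ is $\bP_y:=\bP(\,\cdot\mid X\text{ hits }y)$. For $n\le|y|$ the Markov property gives
\begin{equation}
\label{E:bridge}
\bP_y\{X_0=x_0,\ldots,X_n=x_n\}=\bP\{X_0=x_0,\ldots,X_n=x_n\}\,K(x_n,y).
\end{equation}
The finite sum $\sum_{x\in\SSS_n}g(x)K(x,y)$ is therefore $1$ for $n\le|y|$, and it is $0$ for $n>|y|$. If $y_k\to\eta$ and $|y_k|\to\infty$, then
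\begin{equation}
\label{E:mass}
\sum_{x\in\SSS_n}g(x)K(x,\eta)=1\quad\text{for all }n,
\end{equation}
so $\eta\notin\SSS$. Every other convergent sequence in $\SSS$ has a constant subsequence. Thus a convergent sequence has its limit in $\partial\SSS$ exactly when $|y_k|\to\infty$, and $\partial\SSS$ is the compact subset of $\bar\SSS$ defined by \eqref{E:mass}.

Passing to the limit in \eqref{E:bridge} gives a consistent family of distributions, and hence a law $\bP_\eta$ for $X$, for each $\eta\in\partial\SSS$. If $y_k\to\eta$, then $\bP_{y_k}(E)\to\bP_\eta(E)$ for every event $E$ determined by finitely many of the $X_n$.

The same definitions and remarks apply to $Y^u$, for which we write $G^u$, $g^u$, $K^u$ and $\partial\SSS^u$.

\section{Identification of the boundary}
\label{S:main}

We begin by reproving the product formula \cite[Corollary~4.2]{EGW12}.

\begin{lemma}
\label{L:product}
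For $x,y\in\SSS$,
\begin{equation}
\label{E:product_event}
\{X\text{ hits }x\}=\bigcap_{u\in\II}\{Y^u\text{ hits }x^u\}
\end{equation}
and
\begin{equation}
\label{E:product_kernel}
K(x,y)=\prod_{u\in\II}K^u(x^u,y^u).
\end{equation}
Only the finitely many factors with $x^u\ne0$ can differ from $1$.
\end{lemma}

\begin{proof}
The left side of \eqref{E:product_event} is clearly contained in the right. On the right side, with $n=|x|$, we have $X_n^{\hat 0}=x^{\hat 0}$. If $v\ne\hat 0$ and $X_n^u=x^u$ for all $u\in\alpha(v)$, then $A_n^v=|x^v|$, because the state $x$ also obeys \eqref{E:recursion}, and so $X_n^v=x^v$. By induction $X_n=x$. In particular, $g(x)=\prod_u g^u(x^u)$.

Clocks do not decrease, and the clock of the root is real time. So $X$ hits $x$ and then $y$ (possibly at the same time) if and only if every $Y^u$ hits $x^u$ and then $y^u$. Hence $g(x)G(x,y)=\prod_u g^u(x^u)G^u(x^u,y^u)$. Divide by $g(x)g(y)$.
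\end{proof}

The next lemma recovers the factors from the product.

\begin{lemma}
\label{L:clock}
Suppose that $y_k\to\eta\in\partial\SSS$, $\xi\in\SSS^u$ and $\bP_\eta\{A_n^u=|\xi|\}>0$. Then $|y_k^u|\ge|\xi|$ for large $k$, and
\begin{equation}
\label{E:clock}
\lim_{k\to\infty}g^u(\xi)K^u(\xi,y_k^u)=\bP_\eta\{X_n^u=\xi\mid A_n^u=|\xi|\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=|\xi|$. By \eqref{E:product_event}, the routing chains remain independent under $\bP_{y_k}$, with $Y^u$ conditioned to hit $y_k^u$. The clock $A^u$ is a function of the other routing chains, so
\[
\bP_{y_k}\{X_n^u=\xi\}=\bP_{y_k}\{A_n^u=m\}\,\bP_{y_k}\{Y_m^u=\xi\}.
\]
For large $k$ we have $n\le|y_k|$ and $\bP_{y_k}\{A_n^u=m\}>0$. This forces $m\le|y_k^u|$, and then the last factor is $g^u(\xi)K^u(\xi,y_k^u)$. The other two probabilities concern only $X_n$, so they converge to their values under $\bP_\eta$.
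\end{proof}

We now state the assumptions on the routing chains. Vectors converge coordinatewise, and $0/0:=0$.

\begin{hypothesis}
\label{H:main}
The following hold for every $u\in\II$.
\begin{itemize}
\item[(a)]
A sequence $(\zeta_k)$ in $\SSS^u$ with $|\zeta_k|\to\infty$ converges in the Doob-Martin topology if and only if $\zeta_k/|\zeta_k|$ converges, and the two limits determine each other. We use this to identify $\partial\SSS^u$ with a set $\cS^u$ of subprobability vectors on $\beta(u)$.
\item[(b)]
For $\rho\in\cS^u$ and $v\in\beta(u)$, the set $\{\xi^v:K^u(\xi,\rho)>0\}$ is unbounded if $\rho^v>0$ and is contained in $\{0,1\}$ if $\rho^v=0$.
\item[(c)]
Every $\rho\in\cS^u$ is the limit of $\sigma_m/m$ for some possible path $(\sigma_m)$ of $Y^u$.
\end{itemize}
\end{hypothesis}

\begin{remark}
\label{R:hypothesis}
Condition (a) comes from parts (ii) and (iii) of \cite[Hypothesis~4.6]{EGW12}, (b) from part (vi), and (c) from part (vii). That hypothesis makes three further demands that we do not use. The identification in (a) must be a homeomorphism (part (iv)). The kernels at states with entries in $\{0,1\}$ must determine convergence and limits (part (v)). When $\rho^v>0$, each value $\xi^v\ge1$ in (b) must be attained by a state whose other entries lie in $\{0,1\}$ (the rest of part (vi)).
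\end{remark}

\begin{definition}
\label{D:data}
Let $\cR_\infty$ be the set of pairs $(\JJ,r)$ with $\hat 0\in\JJ\subseteq\II$ and $r\in\prod_{u\in\JJ}\cS^u$ such that, for $v\ne\hat 0$,
\begin{equation}
\label{E:compatible}
v\in\JJ\iff (r^u)^v>0\text{ for some }u\in\alpha(v)\cap\JJ.
\end{equation}
A sequence $(y_k)$ in $\SSS$ has {\em limiting proportions} $(\JJ,r)\in\cR_\infty$ if $|y_k|\to\infty$ and $y_k^u/|y_k^u|\to r^u$ for all $u\in\JJ$.
\end{definition}

These pairs are the admissible labelings with compatible subprobability measures of \cite{EGW12}, where $\JJ$ is written $\II^\downarrow$. Each defines a random path from $\hat 0$ that steps from $u$ to $v$ with probability $(r^u)^v$ and is killed with the remaining probability. Call its law $\mu_r$. With $r^u:=0$ for $u\notin\JJ$, the probability that the path begins with $\gamma=(\hat 0=u_0\to\cdots\to u_\ell)$ is
\[
\mu_r[\gamma]=\prod_{i<\ell}(r^{u_i})^{u_{i+1}}.
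\]
By \eqref{E:compatible}, $\JJ$ is the set of endpoints of paths $\gamma$ with $\mu_r[\gamma]>0$. If such a path ends at $u$, then $(r^u)^v=\mu_r[\gamma v]/\mu_r[\gamma]$. So the numbers $\mu_r[\gamma]$ determine $(\JJ,r)$. We identify $\cR_\infty$ with the set $\cP_\infty$ of the laws $\mu_r$ and give it the coarsest topology in which these numbers are continuous. This topology is Hausdorff.

If $(y_k)$ has limiting proportions $(\JJ,r)$, then
\begin{equation}
\label{E:cylinder}
f_\gamma(y_k):=\prod_{i<\ell}\frac{(y_k^{u_i})^{u_{i+1}}}{|y_k^{u_i}|}\longrightarrow\mu_r[\gamma].
\end{equation}
Indeed, all factors converge if $\gamma$ stays in $\JJ$. Otherwise the factor of the first edge leaving $\JJ$ tends to $0$ and the rest lie in $[0,1]$. In particular, limiting proportions are unique.

Finally, put
\[
K_r(x):=\prod_{u\in\JJ}K^u(x^u,r^u),
\]
and say that $x$ is {\em carried by} $\JJ$ if $x^v=0$ for all $v\notin\JJ$. The condition mentioned in the Introduction is
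\begin{equation}
\text{if $(\JJ,r)\in\cR_\infty$, $x\in\SSS$ and $K_r(x)>0$, then $x$ is carried by $\JJ$.}
\tag{N}
\end{equation}
It is automatic when $\II$ is a tree; see Proposition~\ref{P:leak}.

\begin{theorem}
\label{T:main}
Assume Hypothesis~\ref{H:main}.
\begin{itemize}
\item[(i)]
For each $\eta\in\partial\SSS$ there is a pair $\Phi(\eta)\in\cR_\infty$ such that every sequence in $\SSS$ converging to $\eta$ has limiting proportions $\Phi(\eta)$.
\item[(ii)]
The map $\Phi:\partial\SSS\to\cR_\infty\cong\cP_\infty$ is surjective and continuous.
\item[(iii)]
Condition {\rm(N)} holds if and only if, for all $x\in\SSS$ and $\eta\in\partial\SSS$, with $(\JJ,r)=\Phi(\eta)$,
\begin{equation}
\label{E:kernel}
K(x,\eta)=
\begin{cases}
\prod_{u\in\JJ}K^u(x^u,r^u),&\text{if $x$ is carried by $\JJ$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
\item[(iv)]
In that case $\Phi$ is a homeomorphism, and a sequence in $\SSS$ converges to $\eta\in\partial\SSS$ if and only if it has limiting proportions $\Phi(\eta)$.
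\end{itemize}
\end{theorem}

\begin{proof}
(i) Call a process of counts {\em bounded} if there is a constant that it $\bP_\eta$-almost surely never exceeds, and set
\[
\JJ:=\{u\in\II: A^u\text{ is unbounded}\}.
\]
Clearly $\hat 0\in\JJ$. Let $y_k\to\eta$ and $u\in\JJ$. A clock skips no value, so Lemma~\ref{L:clock} applies to every $\xi\in\SSS^u$ for a suitable $n$. Thus $|y_k^u|\to\infty$, and each $K^u(\xi,y_k^u)$ has a limit depending only on $\eta$. By (a), $y_k^u/|y_k^u|$ converges to some $r^u\in\cS^u$ depending only on $\eta$.

It remains to check \eqref{E:compatible}. For $u\in\JJ$, \eqref{E:clock} shows that $K^u(\xi,r^u)>0$ if and only if $\bP_\eta\{X_n^u=\xi\}>0$ for some $n$. So, by (b), the count $(X^u)^v$ is unbounded if and only if $(r^u)^v>0$. For $u\notin\JJ$ this count is bounded, being at most $A^u$. By \eqref{E:recursion}, the clock of $v\ne\hat 0$ is unbounded if and only if the count on one of the finitely many edges into $v$ is unbounded. This is \eqref{E:compatible}.

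\smallskip
(ii) Given $(\JJ,r)$, choose a possible path of each $Y^u$, using (c) to make its proportions tend to $r^u$ when $u\in\JJ$. Let $(y_n)$ be the resulting sequence of states. If $u\in\JJ$ passes on infinitely many particles and $(r^u)^v>0$, then so does $v$. Starting from the root, we see that every vertex of $\JJ$ does so. Hence $(y_n)$ has limiting proportions $(\JJ,r)$, and any subsequential limit $\eta$ satisfies $\Phi(\eta)=(\JJ,r)$.

For continuity, let $\eta_j\to\eta$ in $\partial\SSS$, and fix a path $\gamma$ and a metric on $\bar\SSS$. By (i) and \eqref{E:cylinder}, there is $z_j\in\SSS$ within $1/j$ of $\eta_j$ with $|f_\gamma(z_j)-\Phi(\eta_j)[\gamma]|<1/j$. Then $z_j\to\eta$, so $f_\gamma(z_j)\to\Phi(\eta)[\gamma]$, and hence $\Phi(\eta_j)[\gamma]\to\Phi(\eta)[\gamma]$.

\smallskip
(iii) Let $y_k\to\eta$. In the product \eqref{E:product_kernel} for $K(x,y_k)$, the part over $\JJ$ tends to $K_r(x)$. The remaining part is bounded in $k$, and it equals $1$ if $x$ is carried by $\JJ$. Thus (N) implies \eqref{E:kernel}.

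Conversely, given $(\JJ,r)$, take $y_k\to\eta$ with $\Phi(\eta)=(\JJ,r)$. By \eqref{E:product_event}, for $x\in\SSS_n$ and large $k$,
\[
\bP\{X_n=x\mid Y^u\text{ hits }y_k^u\text{ for all }u\in\JJ\}
=g(x)\prod_{u\in\JJ}K^u(x^u,y_k^u).
\]
Summing and letting $k\to\infty$ gives $\sum_{x\in\SSS_n}g(x)K_r(x)=1$. If \eqref{E:kernel} holds, then by \eqref{E:mass} the states carried by $\JJ$ already contribute $1$ to this sum. So $K_r$ vanishes at all other states, which is (N).

\smallskip
(iv) By \eqref{E:kernel}, $\Phi(\eta)$ determines $\eta$. Thus $\Phi$ is a continuous bijection from a compact space to a Hausdorff space, and hence a homeomorphism. A sequence with limiting proportions $\Phi(\eta)$ can have no subsequential limit other than $\eta$, so it converges to $\eta$.
\end{proof}

\begin{remark}
Parts (i) and (ii) give part (i) and the existence claim in part (ii) of \cite[Theorem~4.14]{EGW12}, without (N). The remaining claims of that theorem are the injectivity of $\Phi$, formula \eqref{E:kernel} and the homeomorphism. They all hold under (N), and \eqref{E:kernel} is false whenever (N) fails.
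\end{remark}

\section{Trees, urns and leaking edges}
\label{S:examples}

\subsection{Trees and urns}

Say that an edge $u\to v$ {\em leaks} if there are $\rho\in\cS^u$ and $\xi\in\SSS^u$ with $\rho^v=0$, $\xi^v=1$ and $K^u(\xi,\rho)>0$.

\begin{proposition}
\label{P:leak}
Under Hypothesis~\ref{H:main}, condition {\rm(N)} holds if at most one leaking edge enters each vertex. In particular, it holds if $\II$ is a tree.
\end{proposition}

\begin{proof}
Suppose that $K_r(x)>0$ and that $v$ is minimal among the vertices outside $\JJ$ with $x^v\ne0$. In the state $x$, at least two particles have entered $v$. By minimality they came from vertices $u\in\JJ$, and $(r^u)^v=0$ for these $u$ by \eqref{E:compatible}. Since $K^u(x^u,r^u)>0$, (b) shows that each edge used has carried just one particle, and so it leaks. Hence two leaking edges enter $v$.
\end{proof}

\begin{example}
Let $\beta(u)$ be finite, and let $Y^u$ count the draws from a P\'olya urn or the outcomes of independent, identically distributed choices, as in \cite[Examples~4.7 and~4.8]{EGW12}. All paths to a given state $\zeta$ are equally likely, so $g^u(\xi)K^u(\xi,\zeta)$ is a multivariate hypergeometric probability. Its limit is a multiple of $\prod_v(\rho^v)^{\xi^v}$, and so no edge out of $u$ leaks. If all routing chains are of this kind, then (N) holds whether or not $\II$ is a tree. Chinese restaurant routing does leak, because the first customer always takes the first table, but in \cite{EGW12} it is used only on trees.
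\end{example}

\subsection{A quincunx with two leaks}

The following chain satisfies all of \cite[Hypothesis~4.6]{EGW12}, but $\Phi$ is not injective and \eqref{E:kernel} fails.

\begin{example}
\label{Ex:counter}
Let $\II=\bN_0^2$, with edges from $(i,j)$ to $(i+1,j)$ and $(i,j+1)$. Put $a=(1,0)$, $b=(0,1)$ and $c=(1,1)$. Every routing decision is made by an independent fair coin toss, except that the first particle to leave $a$ and the first particle to leave $b$ both go to $c$.

We first check the hypothesis. With $(p)_i$ denoting a falling factorial, the kernel of the fair coin is
\[
K^u((i,j),(p,q))=2^{i+j}\frac{(p)_i\,(q)_j}{(p+q)_{i+j}},\qquad p+q\ge i+j.
\]
It tends to $2^{i+j}\rho_1^i\rho_2^j$ if $p+q\to\infty$ and $(p,q)/(p+q)\to(\rho_1,\rho_2)$. At $a$ and $b$, list the successor $c$ first. The non-zero states then have $i\ge1$, and the same formula holds with $i$ and $p$ lowered by one on the right side, giving the limit $2^{i+j-1}\rho_1^{i-1}\rho_2^j$.

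The kernel at the single state $(0,1)$ for the fair coin, or $(1,1)$ at $a$ and $b$, is $2q/(p+q)+o(1)$. It therefore determines convergence and the limit. The limiting kernels are continuous in $\rho$, every probability vector $\rho$ is attained along a possible path, and $K^u(\xi,\rho)=0$ if $\xi^v\ge2$ and $\rho^v=0$. If $\rho_1>0$, the kernel is positive at every $(m,0)$. If $\rho_2>0$, it is positive at every $(0,m)$ for the fair coin and at every $(1,m)$ for $a$ and $b$. This verifies Hypothesis~\ref{H:main} and the further demands listed in Remark~\ref{R:hypothesis}.

Now choose possible paths as follows. The root alternates between $a$ and $b$. All other vertices on the two axes send their particles along the axis, apart from the two forced moves to $c$. The vertex $c$ then passes on exactly one particle, at time $4$. Let $(y_n)$ and $(y_n')$ be the sequences of states obtained when this particle goes to $(2,1)$ and to $(1,2)$, respectively.

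In both sequences, each component is eventually constant or grows with convergent proportions. By \eqref{E:product_kernel} they converge to boundary points $\eta$ and $\eta'$. They have the same limiting proportions $(\JJ,r)$, where $\JJ$ is the union of the axes, so $\Phi(\eta)=\Phi(\eta')$. But for $x=y_4$ the factors in \eqref{E:product_kernel} at $\hat 0$, $a$ and $b$ tend to $1$, whereas for $n\ge4$ the factor at $c$ is $2$ along $(y_n)$ and $0$ along $(y_n')$. Thus
\[
K(x,\eta)=2,\qquad K(x,\eta')=0.
\]
Hence $\eta\ne\eta'$. Since $x$ is not carried by $\JJ$, formula \eqref{E:kernel} fails at $\eta$.
\end{example}

\begin{remark}
Lemma~\ref{L:clock} characterizes convergence even when (N) or Hypothesis~\ref{H:main} fails. Assuming only \eqref{E:finite}, a sequence with $|y_k|\to\infty$ converges to $\eta\in\partial\SSS$ if and only if \eqref{E:clock} holds whenever its right side is defined.

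Necessity is the lemma. For sufficiency, choose $z_k\to\eta$ in $\SSS$. If $K(x,\eta)>0$, then \eqref{E:clock} applies to both sequences with $n=|x|$ and $\xi=x^u$, for every $u$. So \eqref{E:product_kernel} gives $\lim_k K(x,y_k)=\lim_k K(x,z_k)=K(x,\eta)$. By \eqref{E:mass}, such states account in the limit for all of the sum $\sum_{x\in\SSS_n}g(x)K(x,y_k)=1$, and so $K(x,y_k)\to0$ for the others. What $\Phi$ can miss, as in Example~\ref{Ex:counter}, is therefore the law of the first few routing decisions at vertices whose clocks are bounded but not identically zero.
\end{remark}

\end{document}
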